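\documentclass[a4paper,12pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=420pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Case}[2]{\medskip\noindent\textbf{Case~#1. #2.}\par\nopagebreak\noindent\ignorespaces}

\title{Tripod 3-Paintability of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gutowski, Han, Krawczyk and Zhu proved that in the painting game on a planar graph, with three tokens per vertex, Painter can keep the maximum degree of every color class at most $3$.
We show that Painter can make every monochromatic component a \emph{tripod}: a path, a subdivided claw, or a triangle with at most one pendant path at each corner.
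Moreover, every component that does not lie inside a separating triangle is a path.
In particular, 4-connected planar graphs are 2-defective 3-paintable.
We also show that subdivided claws with three arbitrarily long legs cannot be removed from the list.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple.
We write $|G|$ for the number of vertices of $G$, $N(v)$ for the neighborhood of $v$, and $G[X]$ for the subgraph induced by $X$.
A triangle of a plane graph is \emph{separating} if there are vertices both inside and outside it.

A coloring is \emph{$d$-defective} if each vertex has at most $d$ neighbors of its own color.
Cowen, Cowen and Woodall~\cite{CCW} showed that planar graphs have 2-defective 3-colorings.
Poh~\cite{Poh} and Goddard~\cite{Goddard} strengthened this by making every monochromatic component a path.
List coloring developed in the same two steps.
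Eaton and Hull~\cite{EH} and \v{S}krekovski~\cite{Skrekovski} obtained defect $2$ from lists of size $3$, and Chappell and Hartman~\cite{CH} obtained paths.

We take the second step for on-line list coloring, which is due to Schauz~\cite{Schauz} and Zhu~\cite{Zhu}.
Let $\FF$ be a family of connected graphs.
At the start of the \emph{$(\FF,k)$-painting game} on $G$, every vertex holds $k$ tokens.
In a round, Lister marks some uncolored vertices, each of which loses a token.
Painter then gives a new color to a set $X$ of marked vertices such that all components of $G[X]$ belong to $\FF$.
Painter loses if a round ends with an uncolored vertex that has no token, and wins once every vertex is colored.
If Painter can force a win, then $G$ is \emph{$(\FF,k)$-paintable}.
When $\FF$ consists of all connected graphs of maximum degree at most $d$, such a graph is called \emph{$d$-defective $k$-paintable}.

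Gutowski, Han, Krawczyk and Zhu~\cite{GHKZ} proved that planar graphs are 3-defective 3-paintable, and that the defect cannot be lowered to $2$.
Their question about 1-defective 4-paintability was answered positively by Grytczuk and Zhu~\cite{GZ}.
Two natural strengthenings of their theorem are false.
One cannot always make a planar graph 3-choosable by deleting the edges of a subgraph of maximum degree $3$~\cite{KKZ}, and defect $3$ does not suffice for correspondence 3-coloring~\cite{Anderson}.
We strengthen the theorem by controlling the shape of the components.

A \emph{subdivided claw} is a tree with exactly three leaves.
Its \emph{legs} are the paths from its vertex of degree $3$ to the leaves.
A \emph{tripod} is a path, a subdivided claw, or a triangle with at most one pendant path attached at each corner.
Let $\TT$ be the family of all tripods.
Section~\ref{sec:painter} gives a strategy for Painter that proves the following.

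\begin{theorem}\label{thm:positive}
Every plane graph is $(\TT,3)$-paintable.
Moreover, Painter can ensure that every monochromatic component other than a path lies strictly inside a separating triangle.
\end{theorem}

Thus the vertices with defect $3$ in any one component are pairwise adjacent, and there are at most three of them.
Without separating triangles they disappear, and the theorem of Chappell and Hartman holds on-line.

\begin{corollary}\label{cor:paths}
On a plane graph without separating triangles, and in particular on a 4-connected planar graph, Painter wins with three tokens per vertex while keeping every monochromatic component a path.
Hence such graphs are 2-defective 3-paintable.
\end{corollary}

The lengths of these paths cannot be bounded.
In a large double wheel, give the two hubs disjoint lists, and for each pair $\alpha,\beta$ of their colors give a long stretch of the rim the list $\{\alpha,\beta,\gamma\}$.

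Let $\TT_k$ be obtained from $\TT$ by removing the subdivided claws in which every leg has at least $k$ edges.
Section~\ref{sec:lister} gives a strategy for Lister that proves the following.

\begin{theorem}\label{thm:negative}
For every $k\geq1$, some planar graph is not $(\TT_k,3)$-paintable.
\end{theorem}

So if a subfamily of $\TT$ is closed under connected induced subgraphs and suffices in Theorem~\ref{thm:positive}, then it contains every tree in $\TT$.
We do not know whether the tripods with a triangle are needed.

Our proofs are self-contained, but they use earlier ideas.
From~\cite{GHKZ} we take the device of a vertex giving up a token for a neighbor, the idea of letting a triangle and its edges share one defect, and the two-phase form of Lister's strategy.
The step from one induced path to the next goes back to Whitney~\cite{Whitney}.
Knauer and Ueckerdt~\cite{KU} combined that step with an assignment of separating triangles to their corners in order to decompose triangulations into trees.

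\section{Painter's strategy}\label{sec:painter}

A \emph{plan} for a graph is an acyclic orientation of some of its edges in which every out-degree is at most $2$.
The oriented edges are \emph{arcs}, and a set of vertices is \emph{free} if it spans no arc.
Given a plan, Painter goes through the marked vertices so that heads of arcs precede their tails.
He colors a vertex unless one of its out-neighbors has been colored in the current round.
Each vertex is refused at most twice, so three tokens suffice, and every color class is free.
It is therefore enough to find a plan whose free sets induce the required components.

Unless stated otherwise, a \emph{face} is an inner face.
A vertex or edge is \emph{inner} if it is not on the outer boundary.
A \emph{scheme} for a plane graph with triangular faces is a plan together with a choice, for each face, of one of its three vertices as its \emph{owner}.
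We use the following terms.
\begin{itemize}
\item A vertex has \emph{rank} $r$ if it owns exactly $r$ faces and has out-degree at most $r$.
\item An inner edge is \emph{balanced} if each of its ends owns one of its two faces.
\item A face is \emph{flawed} if the edge opposite to its owner is inner and is not an arc. Such an edge cannot be balanced.
\item The \emph{load} of a vertex $w$ in a free set $X$ is the number of neighbors of $w$ in $X$, plus the number of faces owned by $w$ that have no other vertex in $X$.
\end{itemize}
A face that contains an arc has at most two vertices in a free set.
It therefore accounts for at most one unit of its owner's load, either as a face or through a neighbor.
This gives the following.

\begin{observation}\label{obs:load}
Suppose that $w$ owns $r$ faces, each containing an arc, and that every edge at $w$ that is not an arc lies on one of them.
Then $w$ has load at most $r$ in every free set.
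\end{observation}

A \emph{disc} is a 2-connected plane graph with triangular faces and with no vertex inside any triangle.
A \emph{base} of a disc is an induced path $P=p_0\ldots p_m$, $m\geq1$, contained in the boundary cycle.
A scheme \emph{fits} $P$ if:
\begin{itemize}
\item[(F1)] all inner vertices have rank $2$, and $p_1,\ldots,p_{m-1}$ have rank $1$;
\item[(F2)] every inner edge is an arc or is balanced;
\item[(F3)] for each $i$, the edge $p_{i-1}p_i$ is an arc or its face is owned by $p_i$.
\end{itemize}

The next two lemmas are the core of the proof.

\begin{lemma}\label{lem:disc}
Let $R$ be a disc whose boundary consists of a base $P=p_0\ldots p_m$ and one more vertex $v$.
Let $t\in\{v,p_m\}$, where $t=p_m$ if $m=1$.
Then $R$ has a scheme fitting $P$ in which $v,p_0,p_m$ have out-degree $0$, the face on $vp_m$ is owned by $t$, and no other face is owned by $v$, $p_0$ or $p_m$.
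\end{lemma}

Call a triangulation \emph{prime} if it has no separating triangle.

\begin{lemma}\label{lem:prime}
Let $K$ be a prime triangulation with outer triangle $xyz$ and at least two inner vertices.
Then $K$ has a scheme with the following properties.
\begin{itemize}
\item[(T1)] The vertices $x,y,z$ have rank $0$, and all inner edges at them are arcs.
\item[(T2)] In every free set $X$ of inner vertices, all loads are at most $3$, and any two vertices of load $3$ lie in a common triangle of $K[X]$.
\item[(T3)] Some inner vertex $e$ owns at least one face, and all other inner vertices own at least two. At most one face is flawed, and the edge opposite to its owner contains $e$.
\item[(T4)] The vertex $x$ has an inner neighbor $s$, the \emph{source}, such that each face $xpp'$ is owned by whichever of $p,p'$ is closer to $s$ on the path of neighbors of $x$.
\end{itemize}
\end{lemma}

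Property (T4) is needed only for the induction.
We first deduce Theorem~\ref{thm:positive} from these lemmas, starting with a count that excludes cycles.

\begin{lemma}\label{lem:cycles}
Let $K$ be a prime triangulation with a scheme satisfying \textup{(T3)}, and let $X$ be a free set that spans no outer edge.
Then the only possible cycle of $K[X]$ is the boundary of the flawed face.
\end{lemma}

\begin{proof}
A triangle of $K[X]$ bounds a face without arcs, and this face is flawed.
So $K[X]$ has at most one triangle.
If it has a longer cycle, then it has a chordless cycle $C$ of length $\ell\geq4$.
Let $n$ be the number of vertices inside $C$.
By Euler's formula there are $2n+\ell-2$ faces inside $C$.

The vertices inside $C$ own at least $2n$ of these faces, or at least $2n-1$ if $e$ is inside $C$.
The edges of $C$ lie on $\ell$ distinct faces inside $C$.
These are owned by vertices of $C$, with at most one exception, which requires $e\in C$.
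As $e$ cannot be both inside and on $C$, we have found at least $2n+\ell-1$ faces, a contradiction.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $T$ be a triangulation with outer triangle $xyz$, and let $T^\circ$ be $T$ without its outer edges.
Then $T^\circ$ has a plan in which $x,y,z$ have out-degree $0$ and, for every free set $X$:
\begin{itemize}
\item all components of $T^\circ[X]$ are tripods;
\item each of $x,y$ that lies in $X$ is isolated in $T^\circ[X]$;
\item if $z\in X$, then its component is a path ending at $z$, and this path has no edge if $x\in X$ or $y\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|T|$, the case $|T|=3$ being trivial.
The \emph{skeleton} $K$ of $T$ is the prime triangulation obtained by deleting all vertices inside separating triangles.

Any scheme for $K$ can be \emph{filled} as follows.
For each face of $K$, apply the lemma to the part of $T$ bounded by that face, with the owner in the role of $z$, and add the resulting arcs.
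No added arc leaves a vertex of $K$, so we obtain a plan.
For a free set $X$, the components of $T[X]$ that avoid $K$ are tripods.
The other components arise from $K[X\cap V(K)]$ by attaching pendant paths.
A vertex receives at most one path for each face that it owns and that has no other vertex in $X$.
Hence its degree in $T[X]$ is at most its load.

Suppose that $K$ has one inner vertex $c$.
Take the arcs $c\to x$ and $c\to y$, give all three faces to $c$, and fill.
If $c,z\in X$, then $x,y\notin X$ and $c$ has load $2$, so its component is a path ending at $z$.
If $c\in X$ and $z\notin X$, then the component of $c$ consists of at most three paths attached to $c$.

Otherwise, fill the scheme from Lemma~\ref{lem:prime}.
By (T1), the outer vertices in $X$ are isolated in $T^\circ[X]$.
Removing them from $X$ decreases no load, so (T2) and Lemma~\ref{lem:cycles} apply to the other components that meet $K$.
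Each has maximum degree at most $3$.
Each is either a tree with at most one vertex of degree $3$, or has a triangle as its only cycle.
In the latter case, if the component is larger than the triangle, then some corner has degree $3$, and (T2) puts every vertex of degree $3$ on the triangle.
So all components are tripods.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We may assume $|G|\geq4$.
Make $G$ 2-connected by drawing new paths of length three through faces, inner or outer, that are not bounded by cycles.
Next consider each face, inner or outer, bounded by a cycle $v_1\ldots v_\ell$ with $\ell\geq4$.
Draw in it a cycle $u_1\ldots u_\ell$, join $u_i$ to $v_i$ and $v_{i+1}$ cyclically, and add a vertex adjacent to all $u_i$.
This gives a triangulation $T$ containing $G$ as an induced subgraph.
All new triangles are facial, and the triangular faces of $G$ are untouched.
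So every separating triangle of $T$ is one of $G$.

Let $K$ be the skeleton of $T$, with outer triangle $xyz$, and let $y=p_0,\ldots,p_m=z$ be the neighbors of $x$ in $K$, in order.
Apply Lemma~\ref{lem:disc} to the disc bounded by the base $p_1\ldots p_m$ and the vertex $y$, with $t=z$.
Add the arcs $p_1\to y$, $z\to y$, and $p_i\to x$ for $0\leq i\leq m$.
Give the face $xyp_1$ to $p_1$, and the face $xp_ip_{i+1}$ to $p_i$ for $1\leq i<m$.

Now all inner vertices of $K$ have rank $2$, the outer vertices own at most one face each, and every edge is an arc or is balanced.
In particular, the edge opposite to the owner of any face is an arc.
By Observation~\ref{obs:load} all loads are at most $2$, and by Lemma~\ref{lem:cycles} free sets induce no cycles in $K$.
Fill this scheme using Lemma~\ref{lem:triangle}.
For every free set $X$, the components of $T[X]$ that meet $K$ are paths.
The others are tripods inside separating triangles.
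The restriction of this plan to $G$ gives the required strategy.
\end{proof}

It remains to prove Lemmas~\ref{lem:disc} and~\ref{lem:prime}.
Both proofs use the following construction.

Let $P=p_0\ldots p_m$, $m\geq2$, be a base of a disc whose boundary cycle has no chord.
List the neighbors of $p_1,\ldots,p_{m-1}$ in turn, going around each vertex through the inside of the disc.
This gives a walk from $p_0$ to $p_m$ whose other vertices are inner and adjacent to interior vertices of $P$.
A \emph{next layer} is a shortest path with this property.
It is induced and has at least one interior vertex.
The following lemma handles the region between a base and its next layer.

\begin{lemma}\label{lem:strip}
Let $S$ be a disc bounded by a base $P=p_0\ldots p_m$ and a path $p_0q_1\ldots q_rq_{r+1}$, where $r\geq1$ and $q_{r+1}=p_m$.
Suppose that each of $q_1,\ldots,q_r$ has a neighbor in $P-p_m$.
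Then $S$ has a scheme fitting $P$ such that:
\begin{itemize}
\item[(S1)] for $j\leq r$, the vertex $q_j$ owns only the face on $q_jq_{j+1}$, while $p_0$ and $p_m$ own no face;
\item[(S2)] for $j\leq r$, the vertex $q_j$ has exactly one out-neighbor, its \emph{parent}, which lies in $P-p_m$; the parent of $q_1$ is $p_0$;
\item[(S3)] $p_{m-1}\to p_m$ is an arc, and no other arc leaves a parent or $p_m$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemmas~\ref{lem:disc} and~\ref{lem:strip}]
We use simultaneous induction on the number of vertices.
First we prove Lemma~\ref{lem:strip} for $S$, assuming Lemma~\ref{lem:disc} for discs with at most $|S|$ vertices.

For $1\leq j\leq r+1$, let $\pi_j$ be the first neighbor of $q_j$ on $P$.
Then $\pi_1=p_0$ and $\pi_{r+1}=p_{m-1}$.
By planarity the vertices $\pi_j$ occur on $P$ in order, possibly with repetitions.
The edges $q_j\pi_j$ cut $S$ into discs $R_1,\ldots,R_r$.
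The boundary of $R_j$ consists of $q_j$ and the path that follows $P$ from $\pi_j$ to $\pi_{j+1}$ and then goes to $q_{j+1}$.
This path is induced, by the choice of $\pi_{j+1}$.

If $\pi_j=\pi_{j+1}$, then $R_j$ is a single face, which we give to $q_j$.
Otherwise apply Lemma~\ref{lem:disc} to $R_j$ with $t=v=q_j$.
There $q_{j+1}$ has rank $0$, so (F3) forces the arc $\pi_{j+1}\to q_{j+1}$.
By (F1) it is the only arc leaving $\pi_{j+1}$ in $R_j$.
We remove this arc from the plan.

Finally, add the arcs $q_j\to\pi_j$ for $j\leq r$, and $p_{m-1}\to p_m$.
These are the only arcs leaving the vertices $q_j$ and $\pi_j$, so there is no directed cycle.
Each interior vertex of $P$ is an interior vertex of the base of exactly one $R_j$, so it has rank $1$.
Every inner edge of $S$ is inner in some $R_j$ or is an arc $q_j\to\pi_j$.
Thus (F1)--(F3) and (S1)--(S3) hold.

Now we prove Lemma~\ref{lem:disc} for $R$, assuming both lemmas for smaller discs.

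\Case{1}{$m=1$}
Give the only face to $p_1$ and use no arcs.

\Case{2}{$v$ is adjacent to some $p_i$ with $0<i<m$}
The edge $vp_i$ cuts $R$ into a disc $R_1$ with base $p_0\ldots p_i$ and a disc $R_2$ with base $p_i\ldots p_m$.
Apply induction to $R_1$, with $p_i$ owning the face on $vp_i$.
If $i=m-1$ and $t=v$, give the single face of $R_2$ to $v$ and add the arc $p_i\to p_m$.
The edge $vp_i$ is then balanced.
Otherwise, apply induction to $R_2$ with the same $t$ and add the arc $p_i\to v$.
In both cases $p_i$ has rank $1$ and its arc ends at a vertex of out-degree $0$, so we obtain the required scheme.

\Case{3}{$m\geq2$ and the boundary of $R$ has no chord}
A next layer $Q=p_0q_1\ldots q_rp_m$ cuts $R$ into two smaller discs: $R'$, bounded by $Q$ and $v$, and $S$, bounded by $P$ and $Q$.
Apply Lemma~\ref{lem:disc} to $R'$ with base $Q$ and the same $t$.
Apply Lemma~\ref{lem:strip} to $S$, and take the union of the two schemes.

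The only edge of $Q$ oriented in $S$ is $q_1\to p_0$, and no arc leaves $p_0$, so the orientations agree.
An arc of $S$ that starts on $Q$ leads to a parent, and from there one can only move to $p_m$, which has out-degree $0$.
So there is no directed cycle.
Each of $q_1,\ldots,q_r$ has rank $1$ in both discs, and hence rank $2$ in $R$.
Each edge $q_jq_{j+1}$ is an arc or is balanced, by (F3) in $R'$ and (S1) in $S$.
All other requirements are inherited from $R'$ and $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prime}]
We use induction on $|K|$.
Note that under (T1), every face that is not flawed contains an arc.

Let $P=p_0\ldots p_m$ be the path of neighbors of $x$, with $p_0=y$ and $p_m=z$.
As $K$ is prime, the only chord of $P$ is $yz$.
Let $v$ be the third vertex of the face on $yz$.
No inner vertex is adjacent to all of $x,y,z$, so $v\notin P$ and $m\geq3$.
Put $i=1$ if $v$ is adjacent to $p_1$, and $i=0$ otherwise.
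Put $j=m-1$ if $v$ is adjacent to $p_{m-1}$, and $j=m$ otherwise.

\Case{1}{$v$ is adjacent to some $s=p_h$ with $2\leq h\leq m-2$}
Apply Lemma~\ref{lem:disc}, with $t=v$, to the two discs bounded by $v$ and the bases $p_hp_{h+1}\ldots p_m$ and $p_hp_{h-1}\ldots p_0$.
Add the arcs $v\to y$, $v\to z$, $s\to v$, and an arc from each interior vertex of $P$ to $x$.
Give the face $yzv$ to $v$, and assign the faces at $x$ by (T4) with source $s$.

Every inner edge is an arc or is balanced; for edges of $P$ this follows from (F3) and (T4).
The vertex $v$ owns three faces, the other inner vertices have rank $2$, and the outer vertices have rank $0$.
This gives (T1) and (T3), and Observation~\ref{obs:load} gives (T2).

\Case{2}{Case 1 does not apply and $j-i\geq3$}
Let $P^*=p_i\ldots p_j$.
In the disc bounded by $P^*$ and $v$, the boundary has no chord.
Let $Q$ be a next layer of $P^*$ in this disc, and let $S$ be the disc between $P^*$ and $Q$.
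Call the vertices of $S-V(Q)$ \emph{new}.
Form a smaller triangulation $K'$ by deleting them and joining $x$ to the interior vertices of $Q$.

If $i=1$, then the only inner neighbors of $y$ are $p_1$ and $v$, and likewise for $z$ if $j=m-1$.
Hence the path of neighbors of $x$ in $K'$ has no chord except $yz$, and $K'$ is prime.
It has at least two inner vertices, namely $v$ and an interior vertex of $Q$.
Take a scheme for $K'$ by induction.
Its source $s'$ lies on $Q$.

If $s'$ is an end of $Q$, put $s=s'$ and apply Lemma~\ref{lem:strip} to $S$, with the base $P^*$ starting at $s$.
Otherwise, let $s$ be an interior vertex of $P^*$ adjacent to $s'$.
The edge $ss'$ cuts $S$ into two discs, and we apply Lemma~\ref{lem:strip} to both, with bases starting at $s$.
Combine these schemes with the scheme for $K'$, dropping the arcs and faces that are not in $K$.
Add an arc from each interior vertex of $P^*$ to $x$, and assign the faces at $x$ by (T4) with source $s$.

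Each interior vertex of $Q$ has traded its arc to $x$ for an arc to its parent.
Arcs leaving a new parent end in $\{x,p_i,p_j\}$.
By (T1) for $K'$, arcs leaving $p_i$ or $p_j$ end at outer vertices.
So there is no directed cycle.

All new vertices have rank $2$.
This needs comment only for $s$, when $s$ is new.
It owns two faces at $x$ and none in $S$.
By (S3), it has an out-neighbor in one of the two discs only if the base of that disc is a single edge.
Since $j-i\geq3$, this happens for at most one of them.
Also, every edge with a new end is an arc or is balanced, so (T1) holds.

Consider a face $xqq'$ of $K'$ owned by $q$, where $qq'$ is an edge of $Q$.
By (S1) and (T4), the vertex $q$ now owns the face of $S$ on $qq'$ instead.
The one exception is when $q=s'$ is an end of $Q$.
Then $q'\to q$ is an arc, and $q$ owns instead the face at $x$ on the first edge of the base.
In both cases call this face the \emph{replacement} of $xqq'$.
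Thus the vertices of $K'$ own as many faces as before, and no new flawed face arises.
This gives (T3).

Let $X$ be a free set of inner vertices of $K$.
Then $X'=X\cap V(K')$ is free in $K'$.
New vertices have load at most $2$ by Observation~\ref{obs:load}.
For $q\in X'$, every new neighbor of $q$ in $X$ lies on a replacement owned by $q$.
The replacement of $xqq'$ adds at most one to the load of $q$, as a face or through a new neighbor, and it adds nothing if $q'\in X$.
If $q'\notin X$, then $xqq'$ added exactly one to the load of $q$ in $K'$.
So no load has increased, and (T2) is inherited from $K'$.

\medskip
If Cases 1 and 2 do not apply, then $j-i\leq2$.
This leaves three possibilities.

\Case{3}{$m=3$ and $v$ is adjacent to $p_1$ and $p_2$}
Here $K$ is the octahedron.
Each inner vertex gets arcs to its two outer neighbors and owns the face that it forms with them.
Order $p_1,p_2,v$ cyclically.
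Each of them also owns the face, other than $p_1p_2v$, on the edge to its successor.
Give the face $p_1p_2v$ to $p_1$.
It is the only flawed face, so (T3) holds with $e=v$, and (T4) holds with $s=p_1$.

A vertex has load $3$ if its predecessor is in $X$, or if it is $p_1$ and $X=\{p_1\}$.
Otherwise it has load $2$.
Two vertices therefore have load $3$ only when $X=\{p_1,p_2,v\}$, which gives (T2).

\Case{4}{$m=4$ and $v$ is adjacent to $p_1$ and $p_3$, but not to $p_2$}
Write $a=p_1$, $s=p_2$ and $b=p_3$.
The cycle $asbv$ has no chord.
Let $P'$ be the path of neighbors of $b$ that runs from $s$ to $v$ inside this cycle.
It is induced, avoids $a$, and has at least two edges.
Apply Lemma~\ref{lem:disc} to the disc bounded by the base $P'$ and the vertex $a$, with $t=a$.
Add an arc from each interior vertex of $P'$ to $b$.
For each edge $pp'$ of $P'$, give the face $bpp'$ to the end closer to $s$.

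Each of $a,b,v$ gets arcs to its two outer neighbors and owns the face that it forms with them.
Add the arcs $s\to x$ and $s\to a$.
Give $yav$ to $a$, give $zbv$ to $b$, and give $xas$ and $xsb$ to $s$.
This is a scheme satisfying (T1) and (T4).

Every inner edge other than $av$, $sb$ and $bv$ is an arc or is balanced.
Both faces on $av$ are owned by $a$, and both faces on $sb$ are owned by $s$.
The only flawed face is the face on $bv$ inside the cycle $asbv$, and it contains an arc to $b$.
The vertices $a,s,b,v$ own $3,3,2,1$ faces respectively, and the other inner vertices have rank $2$.
So (T3) holds with $e=v$.

By Observation~\ref{obs:load}, the loads of $a$ and $s$ are at most $3$, and vertices other than $a,s,b,v$ have load at most $2$.
If $a,v\in X$, then the two faces on $av$ together account for only one unit of the load of $a$.
The same holds for $s$ and the edge $sb$.
The only possible neighbors of $v$ in $X$ are $a$ and $b$, and those of $b$ are $v$ and $s$.
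Hence all loads are at most $3$, and load $3$ requires:
\[
\begin{array}{ll}
\text{at } a:\ a\in X,\ v\notin X; &\qquad \text{at } v:\ a,b,v\in X;\\[2pt]
\text{at } s:\ s\in X,\ b\notin X; &\qquad \text{at } b:\ s,b\in X.
\end{array}
\]
Since $s\to a$ is an arc, at most one of these conditions holds.
This gives (T2).

\Case{5}{$m=3$ and $v$ is adjacent to exactly one of $p_1$, $p_2$}
By symmetry, let $v$ be adjacent to $p_1$.
Exchange the roles of $x$ and $z$.
The first and last inner neighbors of $z$ are $v$ and $p_2$.
The third vertex of the face on $xy$ is $p_1$, which is adjacent to both.
So one of Cases 1--4 now applies and gives a scheme satisfying (T1)--(T3).

In this scheme $xyp_1$ is owned by $p_1$, and $xzp_2$ by $p_2$, because outer vertices own no face.
Hence (T4) also holds for the original $x$, with the owner of $xp_1p_2$ as the source.
\end{proof}

\section{Lister's strategy}\label{sec:lister}

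Fix $k\geq1$, and call a set of vertices \emph{legal} if all components that it induces belong to $\TT_k$.
A vertex of a tripod with three pairwise non-adjacent neighbors is the center of a subdivided claw.
So every legal set $X$ has the following property.
\begin{itemize}
\item[$(*)$] For no $c\in X$ are there three disjoint, pairwise non-adjacent, connected subsets of $X\setminus\{c\}$, each of size at least $k$ and each containing a neighbor of $c$.
\end{itemize}

A triangle \emph{stacked to depth $0$} is empty.
A triangle \emph{stacked to depth $h\geq1$} contains a \emph{center} adjacent to its three corners, and each of the three resulting \emph{subtriangles} is stacked to depth $h-1$.

Let $X$ be a set that avoids the corners of a stacked triangle.
A \emph{trap of size $s$ on the side $ab$} consists of two connected sets $Y_a\subseteq N(a)$ and $Y_b\subseteq N(b)$ with a common vertex, called the \emph{head}.
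Both sets must lie strictly inside the triangle, avoid $X$, and have at least $s$ vertices.

\begin{lemma}\label{lem:trap}
If $X$ is legal and avoids the corners of a triangle stacked to depth $3k$, then there is a trap of size $k$ on some side of this triangle.
\end{lemma}

We first show how the lemma gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Take two vertices $u,v$ and $63$ disjoint paths with $13$ edges each.
Join $u$ and $v$ to all vertices of the paths.
For each path edge $ww'$, stack the two \emph{main triangles} $uww'$ and $vww'$ to depth $3k+1$.
The resulting graph is planar.

In the first round, Lister marks all vertices inside the main triangles except their centers.
Painter colors a legal set $X$.
Using Lemma~\ref{lem:trap}, fix one trap of size $k$ in each subtriangle of each main triangle.
A main triangle is \emph{heavy} if one of its three traps is on the path edge.

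Lister now gives each uncolored vertex a list with as many colors as it has tokens.
The vertices $u$ and $v$ get disjoint lists.
Each of the nine pairs $(\alpha,\beta)\in L(u)\times L(v)$ is allotted seven paths.
For such a path $w_0\ldots w_{13}$, choose colors $\gamma_0,\ldots,\gamma_{13}$ outside $L(u)\cup L(v)$ so that $\gamma_{i-1}\neq\gamma_i$ exactly when both main triangles on $w_{i-1}w_i$ are heavy.
Let $\delta$ be one more color.
Put $\psi(u)=\alpha$, $\psi(v)=\beta$, $\psi(w_i)=\gamma_i$, and $\psi(c)=\delta$ for the centers $c$ of the main triangles.
The lists are as follows.
\begin{itemize}
\item The vertex $w_i$ gets $\{\alpha,\beta,\gamma_i\}$.
\item For $h\in\{u,v\}$, the center of $hw_{i-1}w_i$ gets $\{\psi(h),\gamma_{i-1},\gamma_i\}$ if $\gamma_{i-1}\neq\gamma_i$, and $\{\psi(h),\gamma_i,\delta\}$ otherwise.
\item The vertices of a trap on a side $ab$ with $\psi(a)\neq\psi(b)$ get $\{\psi(a),\psi(b)\}$.
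\item All remaining lists are arbitrary.
\end{itemize}
Lister plays one round for each color, marking the uncolored vertices whose lists contain it.
If Painter wins, he produces a coloring from these lists with legal color classes.

Let $\alpha$ and $\beta$ be the colors of $u$ and $v$.
Together, $u$ and $v$ have at most six neighbors of their own colors.
So for one of the seven paths allotted to $(\alpha,\beta)$, no such neighbor lies on the path or inside its main triangles.
On this path each $w_i$ has color $\gamma_i$.

Consider the two main triangles on $w_{i-1}w_i$, including their corners.
Let $l_i$ and $r_i$ count the neighbors in them of $w_{i-1}$ and $w_i$, respectively, that have the same color as that vertex.
If $\gamma_{i-1}\neq\gamma_i$, then the two centers and the heads of the two traps on $w_{i-1}w_i$ give $l_i+r_i\geq4$.

If $\gamma_{i-1}=\gamma_i$, we claim that $l_i+r_i\geq3$.
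The edge $w_{i-1}w_i$ contributes $2$.
Suppose that there is no further contribution, and take a main triangle on this edge that is not heavy.
No corner of it has a neighbor of its own color inside it.
Hence its center $c$ has color $\delta$.
None of its traps is on a side joining $u$ or $v$ to the path, since the head would have no available color.
So each trap is on a side $ca$, where $a$ is a corner, and then all of $Y_a$ has color $\delta$.
These three sets contradict $(*)$, which proves the claim.

The degree of $w_i$ in its color class is $r_i+l_{i+1}\leq3$ for $1\leq i\leq12$, and also $l_1,r_{13}\leq3$.
Let $B$ be the number of indices $i$ with $\gamma_{i-1}\neq\gamma_i$.
Let $D$ be the number of vertices among $w_1,\ldots,w_{12}$ with degree less than $3$ in their color class.
Then
\[
39+B\leq\sum_{i=1}^{13}(l_i+r_i)\leq42-D,
\]
so $B+D\leq3$.
Therefore one of the four triples $w_1w_2w_3,\ldots,w_{10}w_{11}w_{12}$ is monochromatic and consists of vertices of degree $3$ in their class.
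But the vertices of degree $3$ in a tripod are pairwise adjacent, and the ends of this triple are not.
Hence Lister wins.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
First consider a triangle stacked to depth at least $2k$ whose corners avoid $X$ and whose center $c$ lies in $X$.
By $(*)$, some subtriangle $abc$ has no connected set of $k$ vertices of $X$ in its interior that contains a neighbor of $c$.
Start with $a'=a$ and $c'=c$, and repeat the following step $2k-1$ times.
Take the center of $a'bc'$, and let it replace $c'$ if it lies in $X$, and $a'$ otherwise.

The successive values of $c'$ form a path in $X$, so at most $k-1$ steps change $c'$.
Thus at least $k$ steps change $a'$.
Its new values form a path $Y_b\subseteq N(b)\setminus X$ whose first vertex is adjacent to $a$.
Exchanging $a$ and $b$ gives a path $Y_a$ with the same first vertex, because the two processes agree until they first meet a center outside $X$.
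This is a trap of size $k$ on $ab$.

We now prove the following by induction on $s=1,\ldots,k$.
A triangle stacked to depth $2k+s$ whose corners avoid $X$ has a trap of size $k$, or a trap of size $s$ whose head is its center $c$.
By the previous argument we may assume $c\notin X$, and then the case $s=1$ is trivial.

Let $s>1$, and apply induction to the three subtriangles.
If one of them has a trap of size $k$ on a side of the large triangle, we are done.
Otherwise each has a trap of size $s-1$ whose head is adjacent to $c$.
The side of this trap contains a corner $a$ of the large triangle, and $Y_a\cup\{c\}$ is a connected subset of $N(a)\setminus X$ with at least $s$ vertices.
No corner belongs to all three subtriangles, so we get such sets for two different corners.
They form a trap of size $s$ with head $c$.
The case $s=k$ is the lemma.
\end{proof}

\end{document}
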